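\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Stable pairs and secant varieties]{Stable Pairs, One-Dimensional Sheaves and Secant Varieties of Veronese Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathbf{M}(d,1)$ be the moduli space of stable sheaves on $\mathbb{P}^2$ with Hilbert polynomial $dm+1$. We show that the primitive intersection cohomology of the $n$-th secant variety of the degree $d$ Veronese surface is the $n$-th primitive perverse piece of $H^*(\mathbf{M}(d,1))$. For $d\geq5$ this holds for every proper secant variety but one, which we treat separately. The proof applies the Fourier transform to the moduli space of stable pairs. Thus the refined Gopakumar--Vafa invariants of local $\mathbb{P}^2$ give the intersection Betti numbers of these secant varieties, with no positivity assumption. In the other direction, we obtain a sharp bound for the spins in the Gopakumar--Vafa spectrum. We also extend the duality to K3 surfaces and to varieties of any dimension.
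\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and Results}
Let $\bM(d,1)$ be the moduli space of stable sheaves on the complex projective plane with Hilbert polynomial $dm+1$. It is a smooth compactification of the family of Jacobians of plane curves of degree $d$, and its cohomology defines the Gopakumar--Vafa invariants of local $\PP^2$. Choi and Chung \cite{CC} computed its Betti numbers for $d=4,5$. They joined it, through the spaces $\bM^\alpha(d,1)$ of $\alpha$-stable pairs, to a relative Hilbert scheme of points on curves.

Much more is known today. Bousseau \cite{Bou} gave an algorithm for all Betti numbers. Maulik and Shen \cite{MS} determined the direct image of the constant sheaf on the linear system. The stable part of the refined invariants was found in \cite{PSSZ}, and Zhao \cite{Zhao} proved the cohomological form of the correspondence with stable pairs predicted in \cite{CKK}. These works concern certain elementary pieces of $H^*(\bM(d,1))$, which we now recall.

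Put $V=H^0(\cO_{\PP^2}(d))$ and $\PP=\PP(V)$, and let
$$N=\dim\PP=\frac{d(d+3)}2,\qquad g=\frac{(d-1)(d-2)}2 .$$
The groups $H^1(C,\QQ)$ of the smooth curves $C\in\PP$ form a local system $R$. For $0\leq n\leq g$, let $W_n\subset\bigwedge^nR$ be the kernel of contraction with the intersection form. For $0\le j\le N$, set
$$\Pi^{n,j}=\IH^j_{\pr}(\PP,W_n),$$
where $\pr$ denotes the primitive part for the hyperplane class. By \cite[Theorem 0.4]{MS}, the direct image of $\QQ$ under the support map $\bM(d,1)\to\PP$ is $\bigoplus_i\IC(\bigwedge^iR)[-N-i]$ as a complex of Hodge modules. Hence
\begin{equation}\label{eq:dec}
H^*(\bM(d,1))\simeq\bigoplus_{n,j}\ \bigoplus_{k=0}^{g-n}\ \bigoplus_{l=0}^{N-j}\Pi^{n,j}(-k-l),
\end{equation}
with $\Pi^{n,j}(-k-l)$ in degree $n+j+2k+2l$. The \emph{refined Gopakumar--Vafa invariants} are the numbers $N^d_{j_L,j_R}=\dim\Pi^{g-2j_L,\,N-2j_R}$.

\bigskip
\noindent\textbf{Problem:} For each $n$, find a variety whose cohomology realizes the groups $\Pi^{n,j}$, and use it to decide where they can be nonzero.
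\bigskip

The answer comes from classical projective geometry. Embed $\PP^2$ in $\PP^\vee=\PP(V^*)$ as the Veronese surface. Let $\sigma_n\subset\PP^\vee$ be its $n$-th \emph{secant variety}, that is, the closure of the set of sums of $n$ powers of linear forms. For $d\geq5$ it is a proper subvariety exactly when $3n\leq N$ \cite{AH}, and this inequality implies $n\leq g$.

\begin{theo}[Theorem \ref{thm:plane} and Theorem \ref{thm:beyond}]\label{thm:intro}
Let $1\leq n\leq g$.
\begin{enumerate}
\item Assume $3n\leq N$ and $(d,n)\neq(6,9)$. The Fourier transform of the intersection complex of the cone over $\sigma_n$ is the intersection complex of $W_n$. There are isomorphisms of Hodge structures
$$\IH^{3n-j}_{\pr}(\sigma_n)\simeq\Pi^{n,j}(j-n)\qquad(0\le j\le N).$$
\item Assume $3n>N$. The same duality relates $W_n$ to an irreducible local system on a dense open subset of $\PP^\vee$. Its fiber at $f$ is a subquotient of the middle compactly supported cohomology of the space of decompositions of $f$ of length $n$.
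\end{enumerate}
\end{theo}

For $d=4,5$ only case (1) occurs. So the cohomology computed in \cite{CC} is assembled from $H^*(\PP)$ and the intersection cohomology of three, respectively six, secant varieties.

The theorem has consequences on both sides. Since $\sigma_n$ is irreducible and has no cohomology in negative degrees, it locates an edge of the Gopakumar--Vafa spectrum.

\begin{coro}\label{cor:spin}
Let $0\leq 2j_L\leq g$ and $j_R\geq0$. Then
$$N^d_{j_L,j_R}=0\qquad\text{if}\qquad 2j_R<6j_L-(d^2-6d+3).$$
If equality holds instead, then $N^d_{j_L,j_R}=1$, with the single exception $N^6_{1/2,0}=0$.
\end{coro}

Conversely, for $d\geq5$ the intersection cohomology of \emph{every} secant variety of the Veronese surface is even and of Hodge--Tate type, and its Betti numbers are determined in \S5. The earlier computations known to us are those of Brogan \cite{Bro} for curves embedded so that $2n$ points are separated, and of Chen, Dirks, Olano and Raychaudhury \cite{CDOR} for varieties of secant lines under a positivity assumption. They apply the decomposition theorem to the resolution by the secant bundle. On $\PP^2$ that resolution is a morphism only for $n\leq d+1$, whereas proper secant varieties exist up to $n\approx d^2/6$. Our argument needs no resolution and no knowledge of the singularities of $\sigma_n$.

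The proof has two steps. First, the Fourier transform exchanges the space $\bM^\infty(d,n+1-g)$ of stable pairs with the affine secant bundle, even when the former is singular and the latter does not map properly to $V^*$. Hence the transform of $\IC(W_n)$ is supported in $\sigma_n$. Second, the monodromy around an $n$-nodal curve shows that the support is all of $\sigma_n$, because $\sigma_n$ is projectively dual to the Severi variety.

Several ingredients have precedents. The formalism is due to Brylinski \cite{Bry}. Ionov \cite{Ion} bounded supports of Fourier transforms by secant varieties of curves. Chen, Vilonen and Xue \cite{CVX} matched the analogues of $W_n$ for hyperelliptic curves with nilpotent orbits of symmetric matrices. The use of nodal curves to test summands of the relative Hilbert scheme comes from Migliorini and Shende \cite{MiS}.

\subsection{Outline of the Paper}
In \S2 we recall the Fourier transform and the local geometry of nodal hyperplane sections. In \S3 we prove the duality for surfaces with $b_1=0$. In \S4 we apply it to $\bM(d,1)$. Betti numbers of secant varieties of Veronese and K3 surfaces are computed in \S5. In \S6 we treat varieties of any dimension, with coefficients in any representation of the symmetric group.

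\subsection{Further Works}
We give a closed formula for the Betti numbers of $\sigma_n$ when $n\leq d+1$. For larger $n$ they are expressed through stable pair invariants, and a closed formula remains to be found. We do not compute the local intersection cohomology of $\sigma_n$. It is also natural to ask whether the local system in Theorem \ref{thm:intro}(2) is exactly the transcendental cohomology of the variety of sums of powers, when that variety has positive dimension.

\section{Preliminaries}
We use rational coefficients. Functors are derived, intersection complexes are perverse, and pure Hodge modules are polarizable. We use the decomposition theorem and the Lefschetz theorems for them \cite{Sai}. In this section $V$ is any vector space of dimension $N+1$, and $\PP$, $\PP^\vee$ are the spaces of lines in $V$, $V^*$.

\subsection{Fourier Transform}
A constructible complex on a vector bundle $\tau:E\to T$ of rank $r$ is \emph{monodromic} if its cohomology sheaves are locally constant on $\CC^*$-orbits. Let $\Phi$ be the Fourier--Sato transform, shifted by $[r]$.

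\begin{prop}[{\cite{Bry}, \cite[\S\S3.7, 5.5, 10.3]{KS}}]\label{prop:F}\hfill
\begin{enumerate}
\item $\Phi$ is a perverse $t$-exact equivalence between monodromic complexes on $E$ and on $E^*$. Its square is the pull-back by $-1$. It commutes with proper direct image along the base.
\item $\Phi(\tau^*K)=o_*K[-r]$, where $o$ is the zero section. For any bundle map $u:E\to E'$, one has $\Phi(u_!K)=(u^t)^*\Phi(K)[r'-r]$.
\item For $E=V$, the transform preserves characteristic cycles under the identification $T^*V=V\times V^*=T^*V^*$.
\end{enumerate}
\end{prop}

For a simple perverse sheaf $K$ on $\PP^\vee$, let $\widehat K$ be the intermediate extension to $V^*$ of the pull-back of $K[1]$ to $V^*\setminus0$. We use the same notation on $\PP$. If $K$ is pure, then $H^*(\PP^\vee,K)$ is a sum of Lefschetz strings, and $H^{-a}_\pr(\PP^\vee,K)$ generates those of length $a+1$.

\begin{lemm}\label{lem:radon}
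Let $K$ be a nonconstant simple perverse sheaf on $\PP^\vee$ which underlies a pure Hodge module of weight $w$. Then $\Phi(\widehat K)=\widehat{K^\sharp}$ for a nonconstant simple perverse sheaf $K^\sharp$ on $\PP$. It underlies a pure Hodge module of weight $w+N-1$, and
$$H^{a+1-N}_\pr(\PP,K^\sharp)\simeq H^{-a}_\pr(\PP^\vee,K)(-a)\qquad(0\leq a\leq N-1).$$
Thus strings of length $\ell$ correspond to strings of length $N+1-\ell$.
\end{lemm}
\begin{proof}
Let $p_1,p_2$ be the projections of the incidence variety in $\PP\times\PP^\vee$, and put $\mathrm{Rad}(K)=p_{1*}p_2^*K[N-1]$. Let $\tau:\cO(-1)\to\PP^\vee$ be the tautological bundle and $b:\cO(-1)\to V^*$ the blow-down. The complex $b_*\tau^*K[1]$ is the sum of $\widehat K$ and a complex supported at the origin, whose transform is constant. By Proposition \ref{prop:F}(2), the restriction of $\Phi(b_*\tau^*K[1])$ to $V\setminus0$ is the pull-back of $\mathrm{Rad}(K)[1]$. Moreover $\Phi(\widehat K)$ is simple, nonconstant, and not supported at the origin. So the decomposition theorem gives
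$$\mathrm{Rad}(K)=K^\sharp\oplus(C\otimes\QQ_\PP),$$
where $K^\sharp$ has the stated properties and $C$ is a graded Hodge structure.

Up to shift, $C$ is the monodromy invariant part of the cohomology of $K$ on a general hyperplane. By the weak Lefschetz and global invariant cycle theorems, it agrees with $H^*(\PP^\vee,K)$ up to and including the middle degree of the hyperplane section. By hard Lefschetz, $C$ is therefore obtained from $H^*(\PP^\vee,K)$ by deleting the last term of every string.

In the Grothendieck ring of Hodge structures, let $h_a$ be the class of $H^{-a}_\pr(\PP^\vee,K)$, and let $\langle k\rangle=\sum_{i=0}^{k-1}[\QQ(-i)]$. We have $h_N=0$ since $K$ is simple and nonconstant. As $p_2$ is a $\PP^{N-1}$-bundle,
$$\sum_i[H^i(\PP,K^\sharp)]=\sum_ah_a\bigl(\langle a+1\rangle\langle N\rangle-\langle a\rangle\langle N+1\rangle\bigr)=\sum_ah_a(-a)\langle N-a\rangle .$$
On the left, the weight determines the degree. The $a$-th term on the right occupies the degrees $a+1-N,a+3-N,\dots,N-a-1$. The claim follows because polarizable Hodge structures are semisimple.
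\end{proof}

The lemma applies with $\PP$ and $\PP^\vee$ interchanged, and $K^{\sharp\sharp}\simeq K$ as perverse sheaves.

\subsection{Nodal Hyperplane Sections}\label{sec:nodal}
Let $X$ be a smooth projective variety of dimension $m\geq1$, let $L$ be very ample, and let $V=H^0(X,L)$. Let $\widehat X\subset V^*$ be the cone over $X$ with its vertex removed. The closure $\Sigma_n$ of the image of the addition map $\widehat X^n\to V^*$ is the cone over the secant variety $\sigma_n$. Write $X_s$ for the zero locus of $s\in V$, and $U\subset V\setminus0$ for the set where $X_s$ is smooth.

Suppose that the singularities of $X_s$ are $k$ nodes $x_1,\dots,x_k$, which impose independent conditions on $V$. Trivialize $L$ near these points. A section $s'$ close to $s$ has a unique critical point $x_i(s')$ close to $x_i$. Let $t_i(s')$ be the critical value. Its differential $dt_i$ is evaluation at $x_i(s')$. So $t_1,\dots,t_k$ are part of a local coordinate system on $V$, in which $U=\{t_1\cdots t_k\neq0\}$. Put
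$$Y_s=\{t_1=\dots=t_k=0\}.$$
The conormal space of $Y_s$ at $s'$ is the linear span of the nodes of $X_{s'}$. The monodromy $T_i$ around $t_i=0$ acts on $H^{m-1}$ of a nearby smooth section by
\begin{equation}\label{eq:PL}
T_i\gamma=\gamma\pm(\gamma\cdot\delta_i)\delta_i,
\end{equation}
where the vanishing cycles satisfy $\delta_i\cdot\delta_j=0$ for $i\neq j$.

\begin{lemm}\label{lem:micro}
Let $W$ be a local system on $U$. The multiplicity of the conormal bundle $T^*_{Y_s}V$ in the characteristic cycle of $\IC_V(W)$ is the rank of $\prod_{i=1}^k(T_i-1)$ on $W$.
\end{lemm}
\begin{proof}
By \cite{GGM}, a perverse sheaf for the normal crossing stratification is a commutative diagram of vector spaces $E_I$, $I\subset\{1,\dots,k\}$, with maps $E_I\rightleftarrows E_{I\cup\{i\}}$ whose composite is $T_i-1$. The dimension of $E_I$ is the multiplicity of the conormal bundle of $\{t_i=0,\ i\in I\}$. The intermediate extension has no subobject or quotient with $E_\emptyset=0$. So $E_\emptyset\to E_I$ is onto and $E_I\to E_\emptyset$ is injective. Thus $E_I$ is the image of $\prod_{i\in I}(T_i-1)$.
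\end{proof}

\begin{defi}
We say that $(X,L)$ satisfies $(\mathrm N_n)$ if, for general points $x_1,\dots,x_n$, some $X_s$ has nodes at these points and no other singularity. We call such an $s$ a \emph{section with $n$ general nodes}.
\end{defi}

The next lemma is classical. It combines Terracini's lemma with an argument of Chiantini and Ciliberto \cite{ChC2}.

\begin{lemm}\label{lem:terr}
Assume $(\mathrm N_n)$.
\begin{enumerate}
\item We have $\dim\Sigma_n=n(m+1)\leq N$. A general $f\in\Sigma_n$ is a sum of $n$ vectors of $\widehat X$ in only one way, up to order.
\item If $s$ has $n$ general nodes, then $T^*_{Y_s}V$ is Zariski dense in the conormal variety of $\Sigma_n$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $x\in X^n$, let $J_x\subset V$ be the space of sections singular at all $x_i$. Choose a dense open set $O\subset X^n$ over which the $x_i$ are linearly independent, the $J_x$ form a vector bundle $J$, and each $J_x$ contains a section as in $(\mathrm N_n)$. Near such a point $(x,s)$, the projection identifies $J$ with $Y_s$. Hence $nm+\dim J_x=N+1-n$. At a point $v\in\widehat X^n$ over $x$, the image of the differential of the addition map is $J_x^\perp$. It has dimension $n(m+1)$, and $J_x\neq0$. This gives the first assertion.

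By dimension, a general $f\in\Sigma_n$ is a smooth point all of whose preimages lie over $O$. If two of them lie over $x$ and $x'$, then $J_x^\perp=T_f\Sigma_n=J_{x'}^\perp$. Some member of $J_x$ is singular only at the $x_i$, so $x'$ is a permutation of $x$. Linear independence completes the proof of (1).

The pairs $(v,s')$ with $v$ over $x\in O$ and $s'\in J_x$ form an irreducible variety. The map $(v,s')\mapsto(s',\sum v_i)$ sends its general point, hence every point, to the conormal variety of $\Sigma_n$. The image contains a dense subset of $T^*_{Y_s}V$. Both conormal varieties have dimension $N+1$, which proves (2).
\end{proof}

\section{Fourier Transform of the Space of Stable Pairs}
In this section $X$ is a surface with $b_1(X)=0$, and $g$ is the genus of the curves in $|L|$. Define $R$ and $W_n$ as in \S1. The monodromy group of $R$ is Zariski dense in $\mathrm{Sp}_{2g}$ \cite[\S4.4]{Del}. Hence $W_n$ is absolutely irreducible and nonconstant for $1\leq n\leq g$. We write $\IC(W_n)$ for its intersection complex on $\PP$, which is pure of weight $N+n$.

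\subsection{Stable Pairs and the Secant Bundle}
Let $L^{[n]}$ be the tautological bundle on the Hilbert scheme $X^{[n]}$. The \emph{secant bundle} $E=(L^{[n]})^*$ is a smooth irreducible variety of dimension $3n$. The transpose $u:E\to X^{[n]}\times V^*$ of the evaluation map gives a morphism
$$a:E\longrightarrow V^*,$$
which need not be proper. A dense open subset of $E$ parameterizes unordered $n$-tuples of vectors of $\widehat X$ over distinct points, and there $a$ is addition. So the closure of $a(E)$ is $\Sigma_n$. We call $a^{-1}(f)$ the \emph{space of decompositions of $f$ of length $n$}.

On the other side, consider the proper map
$$\pi:\widehat\bB=\{(Z,s)\in X^{[n]}\times V: s|_Z=0\}\longrightarrow V .$$
Over $V\setminus0$ it is pulled back from the relative Hilbert scheme of the linear system. For $(\PP^2,\cO(d))$ the latter is the space of stable pairs $\bB(d,n)=\bM^\infty(d,n+1-g)$ of \cite{CC}.

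\begin{prop}\label{prop:pairs}
We have $\Phi(a_!\QQ_E[3n])\simeq\pi_*\QQ_{\widehat\bB}[N+1+n]$. For $1\leq n\leq g$ and $K=\IC(W_n)^\sharp$, the sheaf $\widehat K$ is a composition factor of $\pH^0(a_!\QQ_E[3n])$. In particular, $K$ is supported in $\sigma_n$.
\end{prop}
\begin{proof}
The inverse image of the zero section under $u^t$ is $\widehat\bB$. So Proposition \ref{prop:F}(2) gives $\Phi(u_!\QQ_E)=\QQ_{\widehat\bB}[N+1-2n]$ on $X^{[n]}\times V$. Pushing forward along $X^{[n]}$ proves the formula.

The fiber of $\pi$ over $s\in U$ is $\mathrm{Sym}^nX_s$, and $\bigwedge^nH^1(X_s)$ is a natural summand of its $n$-th cohomology. Thus $W_n$ is a summand of $R^n\pi_*\QQ|_U$. It follows that $\IC_V(W_n)$ is a composition factor of $\pH^0(\pi_*\QQ[N+1+n])$. Now apply the exact functor $\Phi^{-1}$.
\end{proof}

\subsection{The Duality Theorem}
We now bound the support from below.

\begin{lemm}\label{lem:mono}
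Let $k\leq n\leq g$. Let $X_s$ be an irreducible curve whose singularities are $k$ nodes imposing independent conditions on $V$. Then $\prod_{i=1}^k(T_i-1)$ is nonzero on $W_n$. It has rank one if $k=n$.
\end{lemm}
\begin{proof}
Since $X_s$ is irreducible, the complement of the vanishing circles in a nearby curve is connected. So $\delta_1,\dots,\delta_k$ are linearly independent, and they extend to a symplectic basis $\delta_1,\dots,\delta_g,\gamma_1,\dots,\gamma_g$. The vector $\gamma_1\wedge\dots\wedge\gamma_n$ belongs to $W_n$. By \eqref{eq:PL}, the operator sends it to
$$\pm\,\delta_1\wedge\dots\wedge\delta_k\wedge\gamma_{k+1}\wedge\dots\wedge\gamma_n\neq0 .$$
If $k=n$, the operator kills every other basis monomial of $\bigwedge^nR$.
\end{proof}

\begin{theo}\label{thm:main}
Suppose that $n\geq1$ general points of $X$ are the nodes of an irreducible curve in $|L|$ with no other singularity. Then $(\IC_{\sigma_n})^\sharp\simeq\IC(W_n)(1-n)$, and
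$$\IH^{3n-j}_\pr(\sigma_n)\simeq\IH^j_\pr(\PP,W_n)(j-n)\qquad(0\leq j\leq N).$$
\end{theo}
\begin{proof}
The hypothesis implies $(\mathrm N_n)$ and $n\leq g$. Let $X_s$ be such a curve, and let $K=\IC(W_n)^\sharp$. By Lemmas \ref{lem:micro} and \ref{lem:mono}, the characteristic variety of $\IC_V(W_n)$ contains $T^*_{Y_s}V$. By Proposition \ref{prop:F}(3) and Lemma \ref{lem:terr}(2), the characteristic variety of $\widehat K$ contains the conormal variety of $\Sigma_n$. Together with Proposition \ref{prop:pairs}, this shows that the support of $\widehat K$ is $\Sigma_n$.

By Lemma \ref{lem:terr}(1), $a$ is birational onto $\Sigma_n$. So $a_!\QQ_E[3n]$ restricts to $\QQ[3n]$ on a dense open subset of $\Sigma_n$. Its only composition factor with support $\Sigma_n$ is therefore $\IC_{\Sigma_n}$. Proposition \ref{prop:pairs} now gives $K\simeq\IC_{\sigma_n}$ as perverse sheaves.

The Hodge module $(\IC_{\sigma_n})^\sharp$ has weight $N+3n-2$. By the theorem of the fixed part, two polarizable variations of Hodge structure on an absolutely irreducible local system differ by a Tate twist. Comparing weights gives the twist $1-n$. The last formula is Lemma \ref{lem:radon} with $a=j-1$; for $j=0$ both sides vanish.
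\end{proof}

\section{The Space $\bM(d,1)$ and the Veronese Surface}
We return to $(X,L)=(\PP^2,\cO(d))$. For $k\leq g$, let $S_k\subset\PP$ be the Severi variety of irreducible curves with $k$ nodes and no other singularity. It is irreducible \cite{Har}, and the nodes of its members impose independent conditions on $V$.

\begin{prop}[\cite{AC}, \cite{Tre}]\label{prop:nodes}
Let $k\leq g$ and $(d,k)\neq(6,9)$. The map $S_k\to\mathrm{Sym}^k\PP^2$ which sends a curve to its nodes is dominant if $3k\leq N$. It is birational onto its image if $3k\geq N$.
\end{prop}

\subsection{Proper Secant Varieties}
\begin{theo}\label{thm:plane}
Let $1\leq n\leq g$, $3n\leq N$ and $(d,n)\neq(6,9)$. Then $\Phi(\IC_{\Sigma_n})\simeq\IC_V(W_n)$ and
$$\IH^{3n-j}_\pr(\sigma_n)\simeq\Pi^{n,j}(j-n)\qquad(0\le j\le N).$$
The intersection cohomology of $\sigma_n$ is even and of Hodge--Tate type.
\end{theo}
\begin{proof}
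Proposition \ref{prop:nodes} gives the hypothesis of Theorem \ref{thm:main}. The cohomology of $\bM(d,1)$ is generated by algebraic classes \cite{Mar}, so the last assertion follows from \eqref{eq:dec}.
\end{proof}

The case $(6,9)$ is different because the only sextic singular at nine general points is a double cubic. We compute it directly. For a projective variety $Y$, put
$$P(Y)=\sum_i\dim\IH^i(Y)\,q^{i/2},\qquad [k]_q=1+q+\dots+q^{k-1}.$$

\begin{prop}\label{prop:69}
For $d=6$, the sheaf $(\IC_{\sigma_9})^\sharp$ is supported on the locus of unions of two cubics. The intersection cohomology of $\sigma_9$ is of Hodge--Tate type, and
$$P(\sigma_9)=\sum_{i=0}^4q^{2i}[27-4i]_q .$$
\end{prop}
\begin{proof}
Let $\nu:\PP^9\times\PP^9\to\PP=\PP^{27}$ be multiplication of cubics. It is finite, and generically two-to-one onto its image. So $\nu_*\QQ[18]=A_+\oplus A_-$ with $A_\pm$ simple. The cohomology of $A_+$ is $\mathrm{Sym}^2H^*(\PP^9)$, with strings of lengths $19,15,11,7,3$. That of $A_-$ is $\bigwedge^2H^*(\PP^9)$, with strings of lengths $17,13,9,5,1$.

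Up to shift, $\mathrm{Rad}(\nu_*\QQ)$ is the direct image on $\PP^\vee$ of the constant sheaf of
$$D=\{(f,s_1,s_2):f(s_1s_2)=0\}\subset\PP^\vee\times\PP^9\times\PP^9 .$$
Project $D$ to the first two factors. The fibers are $\PP^8$, except over
$$\Gamma=\{(f,s_1):f(s_1s_2)=0\text{ for all }s_2\},$$
where they are $\PP^9$. So the higher direct images are constant, except for $\QQ_\Gamma$ in degree $18$. Hence $\mathrm{Rad}(\nu_*\QQ)$ and the direct image of $\QQ_\Gamma$ have the same nonconstant composition factors.

If $f$ is a sum of $k\leq10$ general powers, the form $(s_1,s_2)\mapsto f(s_1s_2)$ has rank $k$. So $\Gamma$ does not dominate $\PP^\vee$, and it has exactly one point over a general point of $\sigma_9$, which is a hypersurface \cite{AH}. Thus $\IC_{\sigma_9}$ is one of these factors, and it equals $A_+^\sharp$ or $A_-^\sharp$. Its cohomology has a string of length $27$, which corresponds to a string of length $1$. So it is $A_-^\sharp$, and Lemma \ref{lem:radon} gives the result.
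\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Put $n=g-2j_L$ and $j=N-2j_R$. Since $3g-N=d^2-6d+3$, the strict inequality means $j>3n$, and equality means $j=3n$. In both cases $3n\leq j\leq N$. The case $n=0$ is clear. If $n\geq1$ and $(d,n)\neq(6,9)$, Theorem \ref{thm:plane} identifies $\Pi^{n,j}$, up to twist, with a group of negative degree or with $\IH^0(\sigma_9)$ replaced by $\IH^0(\sigma_n)=\QQ$.

It remains to consider $(d,n,j)=(6,9,27)$. If $\Pi^{9,27}\neq0$, then $K=\IC(W_9)^\sharp$ has $H^{-26}(K)\neq0$. As $K$ is simple and supported in the $26$-dimensional variety $\sigma_9$, this forces $K=\IC_{\sigma_9}$. That contradicts Proposition \ref{prop:69}.
\end{proof}

\subsection{Secant Varieties Filling the Ambient Space}
The remaining summands of \eqref{eq:dec} first appear at $d=6$.

\begin{theo}\label{thm:beyond}
Let $N/3<n\leq g$. Then $\IC(W_n)^\sharp=\IC(\mathcal V_n)$ for a nonconstant irreducible local system $\mathcal V_n$ on a dense open subset of $\PP^\vee$. Its fiber at a general $f$ is a subquotient of $H_c^{3n-N-1}(a^{-1}(f))$, and
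$$\dim\Pi^{n,j}=\dim\IH_\pr^{N+1-j}(\PP^\vee,\mathcal V_n).$$
\end{theo}
\begin{proof}
By Lemma \ref{lem:radon} and Proposition \ref{prop:pairs}, it suffices to show that $K=\IC(W_n)^\sharp$ has full support. By Lemmas \ref{lem:micro} and \ref{lem:mono} and Proposition \ref{prop:F}(3), its support contains the dual variety $S_k^\vee$ of $\overline{S_k}$ for all $1\le k\leq n$.

We claim that $S_k^\vee$ is a hypersurface if $3k>N$. Otherwise, by biduality, a general $C\in S_k$ lies on a line contained in $\overline{S_k}$. This pencil has finitely many base points, since $C$ is irreducible. By Bertini's theorem the nodes of its general member are base points, so they do not move. This contradicts Proposition \ref{prop:nodes}.

Suppose that the support of $K$ is not $\PP^\vee$. Then it is the hypersurface $S_n^\vee$. The generic rank of $K$ along it is the multiplicity of its conormal variety, which is one by Lemma \ref{lem:mono}. Since $K$ has weight $2N+n-1$, we obtain a rank one variation of Hodge structure of weight $N+n$. Hence $3n-N$ is even. Also $N\equiv0$ or $2\pmod 3$, so $3n-N\neq2$. Therefore $3(n-1)>N$, and $S_{n-1}^\vee$ is a hypersurface in the support of $K$. By biduality it differs from $S_n^\vee$, a contradiction.
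\end{proof}

\section{Betti Numbers}
\subsection{Veronese Surfaces}
Define
$$F_d=\sum_{i,j}\dim\IH^j(\PP,{\textstyle\bigwedge^i}R)\,t^iq^{(i+j)/2},\qquad p_n(q)=\sum_j\dim\Pi^{n,j}\,q^{(n+j)/2}.$$

\begin{coro}\label{cor:betti}
Under the assumptions of Theorem \ref{thm:plane},
$$P(\sigma_n)=\frac{q^{2n}p_n(q^{-1})-q^np_n(q)}{1-q}.$$
Here $p_n$ is the part of degree at most $2n$ of the coefficient of $t^n$ in $(1-q)(1-qt^2)F_d$.
\end{coro}
\begin{proof}
A class in $\Pi^{n,j}$ contributes $q^{(3n-j)/2}[j]_q$ to $P(\sigma_n)$, which gives the formula. Since $\bigwedge^nR=W_n\oplus\bigwedge^{n-2}R(-1)$, the coefficient in question is $p_n(q)-q^{N+n+1}p_n(q^{-1})$. We have $\deg p_n\leq2n$ by Corollary \ref{cor:spin}. So the second term has only degrees at least $N+1-n>2n$.
\end{proof}

The polynomials $F_d$ are determined by stable pairs. Consider the space of stable pairs on the total space of $K_{\PP^2}$, of degree $d$ and Euler characteristic $n+1-g$. Let $K_{d,n}$ be the perverse semisimplification of the direct image on $\PP$ of its sheaf of vanishing cycles. Put $q=y^2$, $\Delta=(1-t)(1-qt)$, and
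$$Z_d=\sum_{n,i}\dim H^i(\PP,K_{d,n})\,(-y)^{i+N+n}t^n .$$
Taking cohomology in \cite[Theorem 1.4]{Zhao} gives
\begin{equation}\label{eq:gvpt}
1+\sum_{d\geq1}(-y)^{-d^2}t^{1-g_d}Z_dQ^d=\mathrm{Exp}\Bigl(\sum_{d\geq1}(-y)^{-d^2}t^{1-g_d}\frac{F_d}{\Delta}Q^d\Bigr),
\end{equation}
where $g_d=\binom{d-1}2$ and $\mathrm{Exp}(f)=\exp\sum_{k\geq1}f(y^k,t^k,Q^k)/k$. Corollary \ref{cor:betti}, formula \eqref{eq:gvpt} and Proposition \ref{prop:69} together determine $P(\sigma_n)$ for every proper secant variety when $d\geq5$.

For $n\leq d+1$, the above space of pairs is $\bB(d,n)$ (\cite{CKK}, \cite[Lemma 2.1]{Zhao}). It is then a $\PP^{N-n}$-bundle over the Hilbert scheme of $\PP^2$ \cite[Lemma 2.3]{CC}, and the answer is a closed formula. Let
$$G(t)=\prod_{k\geq1}\frac1{(1-q^{k-1}t^k)(1-q^kt^k)(1-q^{k+1}t^k)}$$
be the generating series of the Poincar\'e polynomials of these Hilbert schemes \cite{Got}.

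\begin{coro}\label{cor:closed}
For $d\geq5$ and $1\le n\leq d+1$, the polynomial $p_n$ is the coefficient of $t^n$ in
$$(1-qt^2)\Bigl((1-t)(1-qt)-[3]_q(qt)^{d-1}\Bigr)G(t),$$
except that $q^6[6]_q$ must be subtracted when $(d,n)=(5,6)$.
\end{coro}
\begin{proof}
In \eqref{eq:gvpt}, a partition $d=\sum d_i$ contributes to $Z_d$ only in $t$-degrees at least $\sum_{i<j}d_id_j$. This number is at least $2d-4$ for partitions other than $(d)$ and $(d-1,1)$. Also $F_1=[3]_q$ and $F_{d-1}/\Delta\equiv Z_{d-1}\pmod{t^3}$. So for $d\geq6$,
$$F_d\equiv\Delta Z_d-[3]_q(qt)^{d-1}Z_{d-1}\pmod{t^{d+2}}.$$
For $d=5$, the partition $(3,2)$ adds the term $-[6]_q[10]_q(qt)^6$. The bundle structure gives
$$(1-q)Z_d\equiv G(t)-q^{N+1}G(t/q)\pmod{t^{d+2}},$$
and similarly for $d-1$. In the coefficient of $t^n$ in $(1-q)(1-qt^2)F_d$, the terms coming from $G(t)$ have degree at most $2n$. Those coming from $G(t/q)$ have degree at least $N+1-n$. Apply Corollary \ref{cor:betti}.
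\end{proof}

For $d=5$ we obtain the following table. The other Betti numbers follow by duality.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$n$&$\dim\sigma_n$&$\dim\IH^{2i}(\sigma_n)$ for $0\leq2i\leq\dim\sigma_n$\\
\hline
1&2&$1,1$\\
2&5&$1,2,3$\\
3&8&$1,2,4,5,6$\\
4&11&$1,2,4,6,8,9$\\
5&14&$1,2,4,6,9,11,12,12$\\
6&17&$1,1,2,3,5,7,9,10,10$\\
\hline
\end{tabular}
\end{center}

\begin{rema}
Inserting the primitive parts of this table in \eqref{eq:dec} gives
$$P(\bM(5,1))=1+2q+6q^2+13q^3+26q^4+45q^5+68q^6+87q^7+100q^8+\cdots,$$
which is the polynomial found by wall-crossing in \cite[Corollary 5.3]{CC}.
\end{rema}

\subsection{K3 Surfaces}
\begin{coro}
Let $X$ be a K3 surface with $\mathrm{Pic}(X)=\mathbb ZL$ and $L^2=2g-2\geq4$. Let $h^{i,j}$ be the Hodge numbers of $X^{[g]}$. For $3n\leq g$ and $1\leq j\leq3n$,
$$\dim\IH^{3n-j}_\pr(\sigma_n)=h^{n,j}-h^{n-2,j}-h^{n,j-2}+h^{n-2,j-2}.$$
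\end{coro}
\begin{proof}
Here $L$ is very ample, $N=g$, and all curves in $|L|$ are integral. By \cite[Theorem 1.4]{ChC}, a general section singular at $n$ general points either is singular along a curve, or has nodes at those points and no other singularity. The first case cannot occur, so Theorem \ref{thm:main} applies.

The relative compactified Jacobian of $|L|$ is a Lagrangian fibration whose total space is deformation equivalent to $X^{[g]}$. Its perverse direct images are the $\IC(\bigwedge^iR)$ \cite{MY,MiS}. By \cite{SY}, its perverse numbers equal its Hodge numbers, that is, $\dim\IH^j(\PP,\bigwedge^iR)=h^{i,j}$. Take primitive parts in both indices.
\end{proof}

\section{Secant Varieties in Arbitrary Dimension}
Let $(X,L)$ be as in \S\ref{sec:nodal}, and assume $(\mathrm N_n)$. Now let $R$ be the local system on $U$ of vanishing cohomology groups in $H^{m-1}(X_s)$. The symmetric group $\mathfrak S_n$ acts on $R^{\otimes n}\subset H^{n(m-1)}(X_s^n)$, by permutations twisted by $\mathrm{sgn}^{m-1}$. For an irreducible representation $\lambda$ of $\mathfrak S_n$, put $R_\lambda=\mathrm{Hom}_{\mathfrak S_n}(\lambda,R^{\otimes n})$.

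By Lemma \ref{lem:terr}, the map $\widehat X^n\to\Sigma_n$ is generically a connected $\mathfrak S_n$-cover. So $\lambda$ also defines an irreducible local system $\mathcal L_\lambda$ on an open subset of $\sigma_n$. The two constructions are matched as in the Springer correspondence.

\begin{theo}
Assume $(\mathrm N_n)$. If $m$ is even, assume also that the vanishing cycles of a section with $n$ general nodes are linearly independent. Then for every $\lambda$ there is an irreducible summand $W_\lambda$ of $R_\lambda$ such that
$$\Phi(\IC_{\Sigma_n}(\mathcal L_\lambda))\simeq\IC_V(W_\lambda).$$
The $W_\lambda$ are pairwise non-isomorphic, and for $0\le j\le N$,
$$\dim\IH^{n(m+1)-j}_\pr(\sigma_n,\mathcal L_\lambda)=\dim\IH^j_\pr(\PP,W_\lambda).$$
\end{theo}
\begin{proof}
Let $E$ be the direct sum of the $n$ pull-backs of $L^{-1}$ to $X^n$, and let $a:E\to V^*$ be addition. The computation in Proposition \ref{prop:pairs} gives an $\mathfrak S_n$-equivariant isomorphism
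$$\Phi(a_!\QQ_E[n(m+1)])\simeq\pi_*\QQ[N+1+n(m-1)],$$
where $\pi$ now has fibers $X_s^n$. Apply $\mathrm{Hom}_{\mathfrak S_n}(\lambda,-)$. By Lemma \ref{lem:terr}(1), the resulting complex on $V^*$ is supported in $\Sigma_n$, and its only composition factor with support $\Sigma_n$ is $\IC_{\Sigma_n}(\mathcal L_\lambda)$. On $V$, the sheaf $\IC_V(W)$ is a composition factor for every irreducible summand $W$ of the semisimple local system $R_\lambda$. As in the proof of Theorem \ref{thm:main}, it is enough to find such a $W$ on which $\prod_{i=1}^n(T_i-1)\neq0$.

If $m$ is odd, the $\delta_i$ are orthogonal with self-intersection $\pm2$. So they are linearly independent in all cases. The form on $R$ is nondegenerate, so there are $\gamma_i\in R$ with $\gamma_i\cdot\delta_i=1$ and $\gamma_i\cdot\delta_j=0$ for $i\neq j$. By \eqref{eq:PL},
$$\prod_{i=1}^n(T_i-1)(\gamma_1\otimes\dots\otimes\gamma_n)=\pm\,\delta_1\otimes\dots\otimes\delta_n .$$
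The operator commutes with $\mathfrak S_n$, and the vector on the right generates the regular representation. Hence the operator is nonzero on every $R_\lambda$, and so on one of its irreducible summands. The last two assertions follow from Proposition \ref{prop:F}(1) and Lemma \ref{lem:radon}.
\end{proof}

\end{document}
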